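\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
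\newcommand{\kk}{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}

\title[Phase transition for the $\Phi^3_3$-measure]
{A short proof of the phase transition for the $\Phi^3_3$-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the phase transition for the $\Phi^3_3$-measure on the three-dimensional torus, a theorem of Oh, Okamoto, and Tolomeo. For weak coupling, the truncated measures converge to a probability measure which is singular with respect to the Gaussian free field. For strong coupling, the measure has infinite mass and the truncated measures have no weakly convergent subsequence.

We show that the integrated Wick cube, as a function of the frequency cutoff, is a Gaussian random walk plus a convergent remainder. Tilting this walk gives an explicit reference measure, after which the construction needs only bounds that lose a power of the cutoff. Infinite mass comes from conditioning on the signs of the low Fourier modes. The proof uses no stochastic calculus, no Bou\'e-Dupuis formula, and no compactness argument.
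\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:1}

\subsection{Overview}

This paper concerns the $\Phi^3_3$-measure on $\T^3=(\R/2\pi\Z)^3$, given by the formal expression
\begin{equation}\label{formal}
d\rho(u)=Z^{-1}\exp\bigg(\frac\s3\int_{\T^3}\wick{u^3}dx-A\bigg|\int_{\T^3}\wick{u^2}dx\bigg|^\g\bigg)d\mu(u).
\end{equation}
Here $\mu$ is the massive Gaussian free field, $\s\ne0$, and $A,\g>0$. The cubic term is unbounded above for either sign of $\s$, so \eqref{formal} is a focusing Gibbs measure.

The question of which focusing Gibbs measures can be normalized goes back to Lebowitz, Rose, and Speer \cite{LRS}. In one dimension it was settled in \cite{LRS,Bo,OST}. In two dimensions, Brydges and Slade \cite{BS} ruled out the quartic interaction; see also \cite{OSeT}. Oh, Okamoto, and Tolomeo \cite{OOT} treated three dimensions and found that the answer depends on the size of $\s$. Here is an informal version of their theorem \cite[Theorem 1.1]{OOT}. The precise statement is Theorem \ref{THM:main} below.

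\begin{theorem}\label{THM:0}
\textup{(i) (weakly nonlinear regime).} If $|\s|$ is small, $\g=3$, and $A$ is large, then \eqref{formal} defines a probability measure after one more renormalization. This measure is singular with respect to $\mu$.

\smallskip\noindent
\textup{(ii) (strongly nonlinear regime).} If $|\s|$ is large, then \eqref{formal} cannot be normalized, whatever $A$ and $\g$ are, and no subsequence of its truncations converges weakly on $\CC^{-\frac34}(\T^3)$.
\end{theorem}

The proof in \cite{OOT} rests on the variational method of Barashkov and Gubinelli \cite{BG}. A stochastic control problem with a renormalized drift is analyzed in turn for exponential integrability, tightness, uniqueness of the limit, singularity, the construction of a $\s$-finite measure, and the divergence of its mass. The extensions by Seong \cite{Seong} to the Schr\"odinger-wave system and by Nikov \cite{Nikov} to fractional models use the same method.

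Our purpose is to give a shorter and more elementary proof. It exploits the fact that the divergence left over by Wick ordering is only logarithmic, so that ignoring it costs only a power of the frequency cutoff.

\subsection{Construction of the $\Phi^3_3$-measure}

We give $\T^3$ the normalized Lebesgue measure. For $n\in\Z^3$ we write $e_n=e^{in\cdot x}$ and $\jb n=(1+n\cdot n)^{1/2}$. Throughout, $|n|$ denotes the \emph{maximum} norm of $n$. The measure $\mu$ is the law of
\[
u=\sum_{n\in\Z^3}\frac{g_n}{\jb n}e_n,
\]
where $g_0$ is a standard real Gaussian, the other $g_n$ are standard complex Gaussians, and the $g_n$ are independent apart from the relation $g_{-n}=\cj{g_n}$.

Let $\pi_N$ be the projection onto the frequencies $\{|n|\le N\}$. Set $u_N=\pi_Nu$ and $\s_N=\sum_{|n|\le N}\jb n^{-2}\sim N$. With $\wick{u_N^2}=u_N^2-\s_N$ and $\wick{u_N^3}=u_N^3-3\s_Nu_N$, define
\[
V_N(u)=\frac\s3\int_{\T^3}\wick{u_N^3}dx
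\qquad\text{and}\qquad
m_N(u)=\int_{\T^3}\wick{u_N^2}dx.
\]
The additional renormalization constant is\footnote{In \cite{OOT}, $\al_N$ is defined as $\frac{\s^2}{2}\int_0^1\E\|\pi_N\wick{Y_N^2(t)}\|_{H^{-1}}^2dt$, where $Y(t)$ has the law of $\sqrt t\,u$. By \eqref{sunset} below and $\int_0^1t^2dt=\frac13$, the two definitions agree.}
\begin{equation}\label{alpha}
\al_N=\frac12\E_\mu[V_N^2]
=\frac{\s^2}3\sum_{\substack{n_1+n_2+n_3=0\\|n_i|\le N}}\frac1{\jb{n_1}^2\jb{n_2}^2\jb{n_3}^2},
\end{equation}
and the renormalized potential is $R_N^\diamond=-V_N+A|m_N|^\g+\al_N$.

Let $\A=B^{-3/4}_{3,\infty}(\T^3)$, with any one of its equivalent norms. For $\dl\ge0$, put
\begin{equation}\label{nu}
d\nu_{N,\dl}=Z_{N,\dl}^{-1}\exp\big(-\dl\|u_N\|_\A^{20}-R_N^\diamond(u)\big)d\mu,
\end{equation}
where $Z_{N,\dl}$ is the integral of the exponential. The truncated $\Phi^3_3$-measure and its partition function are
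\[
\rho_N=\nu_{N,0}\qquad\text{and}\qquad Z_N=Z_{N,0}.
\]
Since $V_N$ is a cubic polynomial in finitely many variables, $Z_{N,\dl}$ is finite if $\dl>0$ or $\g>\frac32$. When $\g\le\frac32$, statements about $\rho_N$ refer to those $N$ for which $Z_N<\infty$.

\begin{theorem}\label{THM:main}
There are absolute constants $\s_1\ge\s_0>0$ with the following properties.

\smallskip\noindent
\textup{(i) (weakly nonlinear regime).} Let $0<|\s|<\s_0$, $\g\ge3$, and $A\ge1$. Then $Z_N$ has a limit in $(0,\infty)$, and in particular $\sup_NZ_N<\infty$. The measures $\rho_N$ converge weakly on $\CC^{-\frac12-\eps}(\T^3)$, for every $\eps>0$, to a probability measure $\rho$. The measures $\rho$ and $\mu$ are mutually singular.

\smallskip\noindent
\textup{(ii) (strongly nonlinear regime).} Let $|\s|>\s_1$ and $A,\g>0$. For each $\dl>0$, the measures $\nu_{N,\dl}$ converge weakly on $\CC^{-\frac12-\eps}(\T^3)$, for every $\eps>0$, to a probability measure $\nu_\dl$. The formula
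\[
d\cj\rho_\dl=\exp\big(\dl\|u\|_\A^{20}\big)d\nu_\dl
\]
defines a $\s$-finite measure with $\int1\,d\cj\rho_\dl=\infty$. Moreover, no subsequence of $\{\rho_N\}$ converges weakly on $\A$, nor on $\CC^{-\frac34}(\T^3)\subset\A$.
\end{theorem}

\begin{remark}
Theorem \ref{THM:main} contains \cite[Theorem 1.8]{OOT}, the precise form of Theorem~\ref{THM:0}, in which part (ii) is restricted to $\g\ge3$. The separate results of \cite{OOT} on the damped wave dynamics are not considered here.
\end{remark}

\subsection{On the proof}

The argument has three steps.

\begin{itemize}
\item[\bf 1.] Reveal the Fourier coefficients one shell $\{|n|=j\}$ at a time. The main part of $V_j-V_{j-1}$ is linear in the new shell. It is therefore conditionally Gaussian, and its conditional variance is almost deterministic. Hence $V_N$ is a Gaussian random walk of variance $\sim\log N$ plus a convergent remainder. Shifting the means of the steps gives a measure $\Q$ which is singular with respect to $\mu$. On the first $N$ shells, $d\Q/d\mu$ is log-normal and its moments are at most powers of $N$. Gaussian estimates then pass from $\mu$ to $\Q$ by the Cauchy-Schwarz inequality. This produces a $\s$-finite $\Phi^3_3$-measure $e^Xd\Q$ for every $\s$.

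\smallskip
\item[\bf 2.] To prove convergence of the densities, it is enough to have an exponential bound that loses an arbitrary power of $N$. Such a bound need not detect the cancellation with $\al_N$, so no adapted drift is required. It follows from the Pr\'ekopa-Leindler inequality and a deterministic estimate.

\smallskip
\item[\bf 3.] Condition the real parts of the Fourier coefficients with $0<|n|\le M$ to have the sign of $\s$. This event has probability at least $e^{-10M^3}$. It raises the mean of $V_N$ to at least $c_0|\s|M^3$, and it does not change the law of $m_N$. For large $|\s|$ the mass is therefore infinite.
\end{itemize}

Several ingredients come from earlier work. The construction of a singular Gibbs measure through its density with respect to an adapted shift of the free field is due to Barashkov and Gubinelli \cite{BG2}. Shifted measures also appear in \cite{Bring} and \cite[Appendix A]{OOT}. Normalizing martingale increments by their conditional variance is a classical device; here it makes the size of the shift deterministic, so that the shift cannot blow up. The singularity of $\Q$ is of the kind described by Kakutani \cite{Kak}. Step 2 is a variant of Nelson's argument \cite{Nelson}, combined with an inequality of Maurey \cite{Maurey}. The two estimates in Lemma \ref{LEM:coer} are versions of \cite[Lemma 3.6]{OOT} and of an interpolation bound in \cite[Subsection 4.2]{OOT}, and we prove them in full. The concentration mechanism behind Step 3 is the one found in \cite{TW,OSeT,OOT}, where it is realized by a drift that cancels the low modes and inserts a bump. We have not seen the conditioning on signs used for this purpose.

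\section{Notations and basic lemmas}\label{SEC:2}

Unless they are called absolute, constants may depend on $\s,A,\g,\dl,\eps$ and on Lebesgue exponents. They never depend on the integers $j,M,N$. We write $c(n)=\jb n^{-2}$ and note that $c\in\ell^2(\Z^3)$.

\subsection{Sobolev and Besov spaces}

With $\mathbf P_k$, $k\ge0$, the Littlewood-Paley projectors, the norm of $B^s_{p,\infty}$ is $\sup_k2^{ks}\|\mathbf P_kh\|_{L^p}$, and $\CC^s=B^s_{\infty,\infty}$. We use the standard embeddings $W^{s,p}\subset\CC^{s-3/p}$ and $\CC^{-3/4}\subset\A$; see \cite{BCD}.

\begin{lemma}\label{LEM:det}
For smooth real functions $y$ and $h$ on $\T^3$,
\begin{align}
\|h\|_{L^3}^3&\les\|h\|_{L^2}^6+\|h\|_{H^1}^2,\label{det1}\\
\|h\|_{L^3}^3&\les\|h\|_\A^{6/5}\|h\|_{H^1}^{9/5},\label{det2}\\
\bigg|\int_{\T^3}yh^2dx\bigg|&\les\|y\|_{\CC^{-3/4}}\|h\|_{H^1}\|h\|_{L^3}.\label{det3}
\end{align}
\end{lemma}

\begin{proof}
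By Sobolev's inequality, $\|h\|_{L^3}^3\les\|h\|_{H^{1/2}}^3\le\|h\|_{L^2}^{3/2}\|h\|_{H^1}^{3/2}$, and Young's inequality gives \eqref{det1}. For \eqref{det2}, sum the bound $\|\mathbf P_kh\|_{L^3}\les\min(2^{3k/4}\|h\|_\A,2^{-k/2}\|h\|_{H^1})$ over $k$. For \eqref{det3}, let $\Psi=(1-\Delta)^{-1}y$. Then
\[
\int_{\T^3}yh^2dx=\int_{\T^3}\big(\Psi h^2+2h\nabla\Psi\cdot\nabla h\big)dx,
\]
while $\|\Psi\|_{C^1}\les\|y\|_{\CC^{-3/4}}$ and $\|h\|_{L^2}\le\|h\|_{L^3}$.
\end{proof}

\subsection{Tools from Gaussian analysis}

We identify $u$ with its sequence of Fourier coefficients. All measures are defined on the space $\Omega$ of sequences with $\ft u(-n)=\cj{\ft u(n)}$, and $\F_N$ is the $\s$-algebra generated by $u_N$.

We use two standard facts \cite[Chapters 1, 3, and 5]{Janson}. The first is hypercontractivity: a polynomial $F$ of degree at most $k$ in Gaussian variables satisfies $\|F\|_{L^p}\le(p-1)^{k/2}\|F\|_{L^2}$ for $2\le p<\infty$.

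The second is Wick's formula: the expectation of a product of centered Gaussians is the sum, over all pairings, of the products of the covariances. For products of Wick monomials, one omits the pairings that join two factors of the same monomial. Here $\E_\mu[\ft u(k)\ft u(l)]=c(k)\ind_{\{k+l=0\}}$. Let $T$ be a finite set of triples with $n_1+n_2+n_3=0$, invariant under permutations and under multiplication by $-1$, and put $I(T)=\sum_T\wick{\ft u(n_1)\ft u(n_2)\ft u(n_3)}$. For two such sets,
\begin{equation}\label{iso}
\E_\mu[I(T)I(T')]=6\sum_{T\cap T'}c(n_1)c(n_2)c(n_3).
\end{equation}
Since $V_N=\frac\s3I(\{\max_i|n_i|\le N\})$, this gives the second equality in \eqref{alpha}. In the same way,
\begin{equation}\label{sunset}
\s^2\,\E_\mu\|\pi_N\wick{u_N^2}\|_{H^{-1}}^2=6\al_N.
\end{equation}
Wick monomials factor over independent families, so $V_N$ and $m_N$ are $\F_N$-martingales under~$\mu$.

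Let $\PP$ be a probability measure on $\Omega$, and let $F_N$, $N\ge1$, be $\F_N$-measurable random variables with values in a Banach space. We say that $F_N$ \emph{converges polynomially} under $\PP$ if there is $\kk>0$ such that, for every finite $p\ge1$, we have $F_1\in L^p(\PP)$ and
\begin{equation}\label{poly}
\|F_N-F_M\|_{L^p(\PP)}\le C_pM^{-\kk}\qquad\text{for all }N\ge M\ge1.
\end{equation}
The exponent $\kk$ must not depend on $p$. Such a sequence converges in every $L^p(\PP)$, and \eqref{poly} also holds with the limit in place of $F_N$. The property is preserved by linear combinations. It is also preserved by $F_N\mapsto\|F_N\|^\g$ for any $\g>0$. Indeed, for $x,y\ge0$, the difference $|x^\g-y^\g|$ is at most $|x-y|^\g$ if $\g\le1$, and at most $\g|x-y|(x+y)^{\g-1}$ if $\g\ge1$.

\begin{lemma}\label{LEM:gauss}
Under $\mu$, the sequence $m_N$ converges polynomially, and so does $u_N$ in $\CC^{-\frac12-\eps}$ for every $\eps>0$.
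\end{lemma}

\begin{proof}
We have $\E_\mu(m_N-m_M)^2=2\sum_{M<|n|\le N}c(n)^2\les M^{-1}$, and the first claim follows by hypercontractivity. For each $x$, the Gaussian variable $\jb\nabla^{-\frac12-\frac\eps2}(u_N-u_M)(x)$ has variance $O(M^{-\eps})$. Hence the norm of $u_N-u_M$ in $L^p(\mu;W^{-\frac12-\frac\eps2,p})$ is $O(M^{-\eps/2})$. Finally, $W^{-\frac12-\frac\eps2,p}\subset\CC^{-\frac12-\eps}$ for $p\ge6/\eps$.
\end{proof}

The last tool is Maurey's inequality \cite{Maurey}. We recall its short proof.

\begin{lemma}\label{LEM:Maurey}
Let $Y$ be a standard Gaussian vector in a finite-dimensional Euclidean space. Let $F$ and $B$ be measurable functions with $\E|B(Y)|<\infty$ and
\[
F(y+h)\le B(y)+\tfrac14\|h\|^2\qquad\text{for all }y,h.
\]
Then $\E[e^{F(Y)}]\le e^{\E[B(Y)]}$.
\end{lemma}

\begin{proof}
The Pr\'ekopa-Leindler inequality \cite[Section 7]{Gardner} states that non-negative measurable functions with $f_1(x)f_2(y)\le f_3(\frac{x+y}2)^2$ for all $x,y$ satisfy $\int f_1\int f_2\le(\int f_3)^2$. Take $f_3(x)=e^{-\|x\|^2/2}$, $f_1=e^Ff_3$, and $f_2=e^{-B}f_3$. The hypothesis holds by the parallelogram law. Thus $\E[e^{F(Y)}]\,\E[e^{-B(Y)}]\le1$, and we conclude by Jensen's inequality.
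\end{proof}

\section{The reference measure}\label{SEC:3}

In this section $\s\ne0$ and $A,\g>0$ are arbitrary.

\subsection{The Wick cube as a Gaussian random walk}

\begin{proposition}\label{PROP:walk}
There are numbers $a_j>0$ with $a_j^2\sim j^{-1}$ and $\F_j$-measurable random variables $\xi_j$, $j\ge2$, with the following properties under $\mu$. Each $\xi_j$ is a standard Gaussian independent of $\F_{j-1}$. With
\[
L_N=\s\sum_{j=2}^Na_j\xi_j\qquad\text{and}\qquad v_N=\s^2\sum_{j=2}^Na_j^2\sim\s^2\log N,
\]
the sequences $V_N-L_N$ and $\al_N-\frac12v_N$ converge polynomially.
\end{proposition}

For $j\ge2$, define the $\F_{j-1}$-measurable quantities
\[
q_j=(\pi_j-\pi_{j-1})(u_{j-1}^2)\qquad\text{and}\qquad s_j=\|q_j\|_{H^{-1}}^2=\sum_{|n|=j}c(n)|\ft q_j(n)|^2.
\]
The proposition rests on the concentration of $s_j$, which we prove at the end of this subsection.

\begin{lemma}\label{LEM:s}
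We have $\E_\mu[s_j]\sim j^{-1}$ and $\Var_\mu(s_j)\les j^{-4}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:walk}]
Put
\[
a_j=(\E_\mu[s_j])^{1/2}\qquad\text{and}\qquad\xi_j=s_j^{-1/2}\int_{\T^3}q_ju\,dx.
\]
Since $s_j$ is a non-zero polynomial, it vanishes only on a null set, where we set $\xi_j=0$. Given $\F_{j-1}$, the integral $\int q_ju\,dx$ is a linear function of the coefficients with $|n|=j$, and so it is a centered Gaussian of variance $s_j$. Hence $\xi_j$ is a standard Gaussian independent of $\F_{j-1}$.

Consider the triples with $n_1+n_2+n_3=0$ and $\max_i|n_i|=j$. If the maximum is attained only once, then no two of the frequencies add up to zero, and Wick ordering has no effect. These triples contribute $3\int q_ju\,dx=3\sqrt{s_j}\,\xi_j$ to $\int\wick{u_N^3}dx$. Let $r_j$ be the contribution of the triples in which the maximum is attained at least twice. Then
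\begin{equation}\label{decomp}
V_N=V_1+\s\sum_{j=2}^N\Big(\sqrt{s_j}\,\xi_j+\frac13r_j\Big).
\end{equation}
By \eqref{iso}, the variables $V_1$, $\sqrt{s_j}\,\xi_j$, and $r_j$, $j\ge2$, are pairwise orthogonal, and
\begin{equation}\label{rj}
\E_\mu[r_j^2]\les j^{-4}\sum_{|n_1|=|n_2|=j}c(n_1+n_2)\les j^{-2}\log j.
\end{equation}
Here we used that there are $O(j^2)$ choices of $n_1$, and that the sum in $n_2$ over each face of the cube is at most $\sum_{k\in\Z^2,\,|k|\le2j}\jb k^{-2}\les\log j$. Therefore
\[
2\al_N-v_N=\E_\mu[V_1^2]+\frac{\s^2}9\sum_{j=2}^N\E_\mu[r_j^2]
\]
converges polynomially.

By \eqref{decomp},
\[
V_N-L_N=V_1+\s\sum_{j=2}^N(\sqrt{s_j}-a_j)\xi_j+\frac\s3\sum_{j=2}^Nr_j.
\]
The last sum is a cubic polynomial, so it converges polynomially by \eqref{rj}, orthogonality, and hypercontractivity. For the first sum, Lemma \ref{LEM:s} and hypercontractivity give
\[
\|(\sqrt{s_j}-a_j)\xi_j\|_{L^p(\mu)}\le a_j^{-1}\|s_j-a_j^2\|_{L^p(\mu)}\|\xi_j\|_{L^p(\mu)}\les j^{-3/2},
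\]
and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:s}]
We use repeatedly that
\begin{equation}\label{cc}
c(k)c(l)\les j^{-2}\big(c(k)+c(l)\big)\qquad\text{if }|k-l|=j.
\end{equation}
Let $|n|=j$. Then $\ft q_j(n)=\sum\ft u(k)\ft u(n-k)$, where the sum is over $|k|,|n-k|<j$. Since $n\ne0$, the two factors in this sum are uncorrelated, and Wick's formula gives
\[
\E_\mu|\ft q_j(n)|^2=2\sum_{|k|,|n-k|<j}c(k)c(n-k)\sim j^{-1}.
\]
The upper bound follows from \eqref{cc} and $\s_j\les j$. For the lower bound, there are at least $(j-1)^3$ terms, each of size $\ges j^{-4}$. The shell $\{|n|=j\}$ has $\sim j^2$ points and $c(n)\sim j^{-2}$ on it. Thus $\E_\mu[s_j]\sim j^{-1}$.

Now let $|n|=|n'|=j$, and apply Wick's formula to $\ft q_j(n)\ft q_j(-n)\ft q_j(n')\ft q_j(-n')$. Regard the four factors as vertices and the pairs as edges. Loops contribute zero, so each remaining graph is either two double edges or a cycle of length four.

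The double edges joining $n$ to $-n$ and $n'$ to $-n'$ give $\E_\mu|\ft q_j(n)|^2\,\E_\mu|\ft q_j(n')|^2$. The other double edges vanish unless $n'=\pm n$, and then they contribute $O(j^{-2})$. A cycle has one free frequency and contributes at most
\[
\sum_{k\in\Z^3}c(k+b_1)c(k+b_2)c(k+b_3)c(k+b_4),
\]
where the $b_i$ depend on $n,n'$, and consecutive $b_i$ differ by $\pm n$ or $\pm n'$. Apply \eqref{cc} to the first two factors and to the last two. By the Cauchy-Schwarz inequality, the sum is $\les j^{-4}\|c\|_{\ell^2}^2$. Hence
\[
\big|\Cov_\mu\big(|\ft q_j(n)|^2,|\ft q_j(n')|^2\big)\big|\les j^{-2}\ind_{\{n'=\pm n\}}+j^{-4}.
\]
Multiplying by $c(n)c(n')\sim j^{-4}$ and summing over $n$ and $n'$, we obtain $\Var_\mu(s_j)\les j^{-4}$.
\end{proof}

\subsection{The $\s$-finite $\Phi^3_3$-measure}

By Proposition \ref{PROP:walk}, $\EE_N=\exp(L_N-\frac12v_N)$ is a positive martingale of mean one under $\mu$, and
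\begin{equation}\label{lognormal}
\E_\mu[\EE_N^t]=e^{t(t-1)v_N/2}\quad\text{for }t\in\R,\qquad\text{with}\quad e^{v_N}\le N^{C}.
\end{equation}
By Kolmogorov's extension theorem, there is a probability measure $\Q$ on $\Omega$ such that
\[
d\Q=\EE_N\,d\mu\quad\text{on }\F_N,\quad\text{for every }N.
\]

\begin{lemma}\label{LEM:transfer}
A sequence which converges polynomially under $\mu$ also converges polynomially under $\Q$.
\end{lemma}

\begin{proof}
Let $F_N$ satisfy \eqref{poly} under $\mu$, and note that $\Q=\mu$ on $\F_1$. For $M\le N\le2M$, the Cauchy-Schwarz inequality and \eqref{lognormal} give
\[
\|F_N-F_M\|_{L^p(\Q)}\le\|\EE_N\|_{L^2(\mu)}^{1/p}\|F_N-F_M\|_{L^{2p}(\mu)}\les M^{C/p-\kk},
\]
with $C$ independent of $p$. This is $O(M^{-\kk/2})$ for all large $p$, and hence for all $p$. A dyadic summation removes the restriction $N\le2M$.
\end{proof}

For $\dl\ge0$, define
\begin{align*}
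W_{N,\dl}&=A|m_N|^\g+\dl\|u_N\|_\A^{20},\\
X_{N,\dl}&=(V_N-L_N)-(\al_N-\tfrac12v_N)-W_{N,\dl}.
\end{align*}
The unnormalized density in \eqref{nu} then factors as
\begin{equation}\label{factor}
e^{V_N-W_{N,\dl}-\al_N}=e^{X_{N,\dl}}\EE_N.
\end{equation}
Consequently,
\begin{equation}\label{onFN}
Z_{N,\dl}=\E_\Q[e^{X_{N,\dl}}]\qquad\text{and}\qquad d\nu_{N,\dl}=Z_{N,\dl}^{-1}e^{X_{N,\dl}}d\Q\quad\text{on }\F_N.
\end{equation}

By Lemmas \ref{LEM:gauss} and \ref{LEM:transfer}, $u_N$ converges polynomially to $u$ in $\CC^{-\frac12-\eps}$ under $\Q$. In particular, $\Q$ is carried by the closure of the trigonometric polynomials in $\CC^{-\frac12-\eps}$, as is $\mu$. By the same lemmas and Proposition \ref{PROP:walk}, $X_{N,\dl}$ converges polynomially under $\Q$. Its limit is
\[
X_\dl=X-\dl\|u\|_\A^{20},\qquad\text{where}\quad X=\lim_{N\to\infty}X_{N,0}.
\]
Since $X$ is finite $\Q$-almost surely,
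\begin{equation}\label{rhobar}
d\cj\rho=e^Xd\Q
\end{equation}
is a $\s$-finite measure equivalent to $\Q$. All the limiting measures in Theorem \ref{THM:main} will be expressed in terms of $\cj\rho$.

\begin{remark}
Although we do not need this, $\Q$ is an explicit shift of the free field. Given $\F_{j-1}$, the factor $\EE_j/\EE_{j-1}$ translates the $j$th shell by $\theta_j=\s a_js_j^{-1/2}(1-\Delta)^{-1}q_j$. Thus $u-\sum_j\theta_j$ has law $\mu$ under $\Q$. The norm $\|\theta_j\|_{H^1}=|\s|a_j$ is deterministic.
\end{remark}

\section{Construction of the $\Phi^3_3$-measure in the weakly nonlinear regime}\label{SEC:4}

In this section we prove Theorem \ref{THM:main}\,(i). The tamed measures of part (ii) are constructed by the same argument, so we assume one of the following:
\begin{itemize}
\item[(a)] $\dl=0$, $0<|\s|<\s_0$, $\g\ge3$, and $A\ge1$;
\item[(b)] $\dl>0$, with $\s\ne0$ and $A,\g>0$ arbitrary.
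\end{itemize}
The constant $\s_0$ is fixed in the proof of Lemma \ref{LEM:crude}.

\subsection{Uniform exponential integrability}

\begin{proposition}\label{PROP:UI}
Assume \textup{(a)} or \textup{(b)}. Then $e^{X_{N,\dl}}$ converges to $e^{X_\dl}$ in $L^1(\Q)$. In particular, $Z_{N,\dl}$ converges to $\mathcal Z_\dl=\E_\Q[e^{X_\dl}]\in(0,\infty)$.
\end{proposition}

We deduce this from a bound which loses a power of $N$.

\begin{lemma}\label{LEM:crude}
Assume \textup{(a)} or \textup{(b)}. Then $\E_\mu\big[e^{4(V_N-W_{N,\dl})}\big]\le CN^C$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:UI}]
We drop $\dl$ from the notation. By \eqref{factor}, $\al_N\ge0$, the Cauchy-Schwarz inequality, \eqref{lognormal}, and Lemma \ref{LEM:crude},
\begin{equation}\label{L2}
\E_\Q[e^{2X_N}]\le\E_\mu\big[\EE_N^{-1}e^{2(V_N-W_N)}\big]\le CN^C.
\end{equation}
Let $\kk$ be the exponent in \eqref{poly} for $X_N$ under $\Q$. For $M\le N\le2M$, let
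\[
D=\{X_N-X_M>M^{-\kk/2}\}.
\]
By Markov's inequality, $\Q(D)\le C_pM^{-p\kk/2}$ for every $p$. Put $z_N=\|e^{X_N}\|_{L^{3/2}(\Q)}$. Splitting according to $D$ and using H\"older's inequality, we get
\[
z_N\le e^{M^{-\kk/2}}z_M+\Q(D)^{1/6}\|e^{X_N}\|_{L^2(\Q)}\le e^{M^{-\kk/2}}z_M+CM^{-1},
\]
where we used \eqref{L2} and took $p$ large. Iterating over $M=1,2,4,\dots$ yields
\[
\sup_Nz_N\le\exp\Big(\sum_{i\ge0}2^{-i\kk/2}\Big)(z_1+2C)<\infty.
\]
Thus $\{e^{X_N}\}$ is uniformly integrable under $\Q$. It converges in probability, and hence in $L^1(\Q)$. The limit is positive almost surely, so the last claim follows from \eqref{onFN}.
\end{proof}

It remains to prove Lemma \ref{LEM:crude}. Let $E_N$ be the space of real trigonometric polynomials with frequencies $|n|\le N$. With respect to the $H^1$-norm, $u_N$ is a standard Gaussian vector in $E_N$. For $y\in E_N$, set
\[
m_N^*(y)=1+\max_{1\le K\le N}|m_K(y)|.
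\]
The next lemma, proved at the end of this subsection, expresses the effect of the two tamings.

\begin{lemma}\label{LEM:coer}
There is an absolute constant $C_0$ such that, for all $y,h\in E_N$ and $\eta>0$,
\begin{align}
\|h\|_{L^3}^3&\le C_0\big(|m_N(y+h)|^3+\|h\|_{H^1}^2+m_N^*(y)^3\big),\label{coer1}\\
\|h\|_{L^3}^3&\le\eta\big(\|y+h\|_\A^{20}+\|h\|_{H^1}^2\big)+C_\eta\big(1+\|y\|_\A^{12}\big).\label{coer2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEM:crude}]
For $y,h\in E_N$, we have
\[
V_N(y+h)=V_N(y)+\s\int_{\T^3}\wick{y^2}h\,dx+\s\int_{\T^3}yh^2dx+\frac\s3\int_{\T^3}h^3dx,
\]
where $\wick{y^2}=y^2-\s_N$. We estimate the first integral by the duality of $H^{-1}$ and $H^1$, and the second by \eqref{det3}. Young's inequality, with exponents $6,2,3$ for the second integral, gives
\begin{equation}\label{B1}
4V_N(y+h)\le B_1(y)+\tfrac18\|h\|_{H^1}^2+3|\s|\|h\|_{L^3}^3,
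\end{equation}
where
\[
B_1(y)=4V_N(y)+64\s^2\|\pi_N\wick{y^2}\|_{H^{-1}}^2+C\|y\|_{\CC^{-3/4}}^6.
\]
By $\E_\mu[V_N]=0$, \eqref{sunset}, Lemma \ref{LEM:gauss}, and Proposition \ref{PROP:walk},
\[
\E_\mu[B_1(u_N)]\les1+\al_N\les1+\log N.
\]

Set $\s_0=(24C_0)^{-1}$. In case (a), use \eqref{coer1} and $|x|^3\le1+A|x|^\g$. In case (b), use \eqref{coer2} with $3|\s|\eta=\min(\frac18,4\dl)$. In both cases we obtain
\begin{equation}\label{B2}
3|\s|\|h\|_{L^3}^3\le4W_{N,\dl}(y+h)+\tfrac18\|h\|_{H^1}^2+B_2(y),
\end{equation}
with $B_2(y)=C\big(m_N^*(y)^3+\|y\|_\A^{12}\big)$. Doob's maximal inequality and Lemma \ref{LEM:gauss} show that $\E_\mu[B_2(u_N)]\les1$.

By \eqref{B1} and \eqref{B2}, Lemma \ref{LEM:Maurey} applies on $E_N$ with $F=4(V_N-W_{N,\dl})$ and $B=B_1+B_2$. It gives $\E_\mu[e^F]\le e^{C(1+\log N)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:coer}]
Write $m^*=m_N^*(y)$. For every integer $K\ge1$,
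\[
\|\pi_Ky\|_{L^2}^2=\s_{\min(K,N)}+m_{\min(K,N)}(y)\les K+m^*,
\]
and hence
\[
\|y-\pi_Ky\|_{H^{-1}}^2\le\sum_{i\ge0}(2^iK)^{-2}\|\pi_{2^{i+1}K}\,y\|_{L^2}^2\les K^{-2}(K+m^*).
\]
It follows that
\[
\bigg|\int_{\T^3}yh\,dx\bigg|\les(K+m^*)^{1/2}\big(\|h\|_{L^2}+K^{-1}\|h\|_{H^1}\big).
\]
Insert this into the identity $\|h\|_{L^2}^2=m_N(y+h)-m_N(y)-2\int yh\,dx$. By Young's inequality,
\[
\|h\|_{L^2}^2\les|m_N(y+h)|+m^*+K+K^{-2}\|h\|_{H^1}^2,
\]
with an absolute constant. Choose $K=1+\lfloor\|h\|_{H^1}^{2/3}\rfloor$, take cubes, and apply \eqref{det1}. This proves \eqref{coer1}.

By \eqref{det2} and Young's inequality, $\|h\|_{L^3}^3\le\eta\|h\|_{H^1}^2+C_\eta\|h\|_\A^{12}$. Since $\|h\|_\A\le\|y+h\|_\A+\|y\|_\A$ and $12<20$, this implies \eqref{coer2}.
\end{proof}

\subsection{Convergence of the truncated measures}

\begin{proposition}\label{PROP:conv}
Assume \textup{(a)} or \textup{(b)}. For every $\eps>0$, the measures $\nu_{N,\dl}$ converge weakly on $\CC^{-\frac12-\eps}$ to the probability measure
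\begin{equation}\label{limit}
d\nu_\dl=\mathcal Z_\dl^{-1}e^{X_\dl}d\Q=\mathcal Z_\dl^{-1}\exp\big(-\dl\|u\|_\A^{20}\big)d\cj\rho.
\end{equation}
\end{proposition}

\begin{proof}
By the portmanteau theorem, it suffices to test against a bounded Lipschitz function $f$ on $\CC^{-\frac12-\eps}$. The density in \eqref{nu} depends only on $u_N$, so $u-u_N$ has the same law under $\nu_{N,\dl}$ as under $\mu$. By Lemma \ref{LEM:gauss},
\[
\int|f(u)-f(u_N)|\,d\nu_{N,\dl}\le\Lip(f)\,\E_\mu\|u-u_N\|_{\CC^{-\frac12-\eps}}\longrightarrow0.
\]
Moreover, $f(u_N)\to f(u)$ boundedly in $\Q$-probability. Hence \eqref{onFN} and Proposition \ref{PROP:UI} give
\[
\int f(u_N)\,d\nu_{N,\dl}=Z_{N,\dl}^{-1}\E_\Q\big[f(u_N)e^{X_{N,\dl}}\big]\longrightarrow\mathcal Z_\dl^{-1}\E_\Q\big[f(u)e^{X_\dl}\big].\qedhere
\]
\end{proof}

\subsection{Singularity}

\begin{proposition}\label{PROP:sing}
For every $\s\ne0$, the measures $\Q$ and $\mu$ are mutually singular.
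\end{proposition}

\begin{proof}
The variable $L_N$ is Gaussian with variance $v_N$ under both measures. Its mean is $0$ under $\mu$ and $v_N$ under $\Q$. By Chebyshev's inequality,
\[
\mu\big(L_N>\tfrac12v_N\big)+\Q\big(L_N\le\tfrac12v_N\big)\le8v_N^{-1}\longrightarrow0.
\]
Along a subsequence for which these bounds are summable, the Borel-Cantelli lemma shows that $\{L_N>\frac12v_N\text{ infinitely often}\}$ is $\mu$-null and has full $\Q$-measure.
\end{proof}

In case (a), Propositions \ref{PROP:UI}, \ref{PROP:conv}, and \ref{PROP:sing} prove Theorem \ref{THM:main}\,(i), with $\rho=\mathcal Z_0^{-1}\cj\rho$.

\section{Non-normalizability in the strongly nonlinear regime}\label{SEC:5}

Let $\dl>0$. Proposition \ref{PROP:conv} gives the weak convergence of $\nu_{N,\dl}$, and \eqref{limit} shows that
\[
\cj\rho_\dl=\mathcal Z_\dl^{-1}\cj\rho,
\]
which is a $\s$-finite measure. It remains to prove that $\cj\rho$ has infinite mass and that the measures $\rho_N$ do not converge.

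\subsection{Non-normalizability of the $\s$-finite measure}

\begin{proposition}\label{PROP:inf}
There is an absolute constant $\s_1\ge\s_0$ such that $\cj\rho(\Omega)=\infty$ whenever $|\s|>\s_1$ and $A,\g>0$.
\end{proposition}

For an integer $M\ge4$, consider the event
\[
G_M=\big\{\s\Re\ft u(n)>0\text{ for all }0<|n|\le M\big\}\in\F_M.
\]
We first state its properties and postpone their proof.

\begin{lemma}\label{LEM:signs}
There is an absolute constant $c_0>0$ such that, for $N\ge M\ge4$,
\[
\mu(G_M)\ge e^{-10M^3},\qquad
\E_\mu\big[|m_N|^\g\,\big|\,G_M\big]\les1,\qquad
\E_\mu[V_N\,|\,G_M]\ge c_0|\s|M^3.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:inf}]
Write $G=G_M$ and $X_N=X_{N,0}$. Let $N=\lceil e^{\theta M^3}\rceil$, where $\theta=\theta(\s)>0$ is so small that $v_N\le M^3$ and $\al_N\le M^3$ for all large $M$. This is possible by Proposition \ref{PROP:walk}. For large $M$ we also have $N\ge M$. Define
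\[
d\lambda=\mu(G)^{-1}\ind_G\,\EE_N^{-1}d\Q.
\]
This is a probability measure which agrees with $\mu(\,\cdot\,|\,G)$ on $\F_N$. By \eqref{rhobar} and \eqref{factor},
\[
\cj\rho(\Omega)\ge\mu(G)\int e^X\EE_N\,d\lambda=\mu(G)\int\exp\big(V_N-A|m_N|^\g-\al_N+X-X_N\big)d\lambda.
\]
Jensen's inequality and Lemma \ref{LEM:signs} now give
\begin{equation}\label{Jensen}
\log\cj\rho(\Omega)\ge(c_0|\s|-11)M^3-C-\int|X-X_N|\,d\lambda.
\end{equation}
The last integral is bounded uniformly in $M$. Indeed, $\|\EE_N^{-1}\|_{L^2(\Q)}=e^{v_N/2}$ by \eqref{lognormal}, and $X_N$ converges polynomially under $\Q$. Therefore
\begin{align*}
\int|X-X_N|\,d\lambda\le\|X-X_N\|_{L^p(\lambda)}
&\le\big(\mu(G)^{-1}e^{v_N/2}\big)^{1/p}\|X-X_N\|_{L^{2p}(\Q)}\\
&\le C_p\,e^{11M^3/p}e^{-\kk\theta M^3},
\end{align*}
and we fix $p\ge\max(1,11/(\kk\theta))$. Take $\s_1=\max(\s_0,11/c_0)$ and let $M\to\infty$ in \eqref{Jensen}.
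\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:signs}]
There are $\frac12((2M+1)^3-1)\le13M^3$ pairs $\{n,-n\}$ with $0<|n|\le M$. The signs of $\Re\ft u(n)$, one for each pair, are independent fair signs. Hence $\mu(G_M)\ge2^{-13M^3}\ge e^{-10M^3}$.

These signs are independent of the moduli of all the Fourier coefficients, and $m_N$ depends only on the moduli. So conditioning on $G_M$ does not change the law of $m_N$, and the second bound follows from Lemma \ref{LEM:gauss}.

Since $V_N$ is a martingale, it suffices to prove the third bound for $N=M$. We have
\[
V_M=\frac\s3\sum_{\substack{n_1+n_2+n_3=0\\|n_i|\le M}}\ft u(n_1)\ft u(n_2)\ft u(n_3)-\s\s_M\ft u(0).
\]
Given $G_M$, the coefficients belonging to different pairs $\{n,-n\}$ remain independent, and $\ft u(0)$ remains symmetric. For $0<|n|\le M$,
\[
\E_\mu[\ft u(n)\,|\,G_M]=\frac{\sgn\s}{\sqrt\pi\,\jb n}\qquad\text{and}\qquad\E_\mu[\ft u(n)^2\,|\,G_M]=0.
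\]
Each term of $V_M$ that contains the zero frequency is odd in $\ft u(0)$, and so it has conditional mean zero. In the other terms, no two frequencies are opposite. Those with a repeated frequency are of the form $\ft u(n)^2\ft u(-2n)$ and also have conditional mean zero. In the remaining terms, the three factors are independent. Thus
\[
\E_\mu[V_M\,|\,G_M]=\frac{|\s|}{3\pi^{3/2}}\sum\frac1{\jb{n_1}\jb{n_2}\jb{n_3}},
\]
where the sum runs over distinct non-zero $n_1,n_2,n_3$ with $|n_i|\le M$ and $n_1+n_2+n_3=0$. Each term is $\ges M^{-3}$. Choosing $n_1\ne n_2$ in $\{1,\dots,\lfloor M/2\rfloor\}^3$ shows that there are $\ges M^6$ terms.
\end{proof}

\subsection{Non-convergence of the truncated measures}

\begin{proposition}\label{PROP:nonconv}
Let $|\s|>\s_1$ and $A,\g>0$. Then $Z_N\to\infty$, and $\rho_N(\|u\|_\A\le R)\to0$ for every $R>0$. No subsequence of $\{\rho_N\}$ converges weakly on $\A$ or on $\CC^{-\frac34}$.
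\end{proposition}

\begin{proof}
By \eqref{onFN}, Fatou's lemma, and Proposition \ref{PROP:inf},
\[
\liminf_{N\to\infty}Z_N\ge\E_\Q[e^X]=\infty.
\]
On the other hand, $Z_{N,1}$ is bounded by Proposition \ref{PROP:UI}. Since $u-u_N$ has the same law under $\rho_N$ as under $\mu$,
\begin{align*}
\rho_N(\|u\|_\A\le R)&\le\rho_N(\|u_N\|_\A\le R+1)+\mu(\|u-u_N\|_\A>1)\\
&\le e^{(R+1)^{20}}\frac{Z_{N,1}}{Z_N}+\E_\mu\|u-u_N\|_\A\longrightarrow0.
\end{align*}
It follows that $\int e^{-\|u\|_\A}d\rho_N\to0$. The function $e^{-\|u\|_\A}$ is bounded, continuous, and strictly positive on both $\A$ and $\CC^{-\frac34}$. A weak limit of a subsequence would be a probability measure under which this function has integral zero, which is impossible.
\end{proof}

This completes the proof of Theorem \ref{THM:main}.

\end{document}
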